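\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\Theta}
\newcommand{\Om}{\Omega}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\Kth}{K_\theta}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tS}{\tilde S}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\beginpf{\noindent {\bf Proof.} \ }

\title[On trace class perturbations of the semigroup of shifts]
{On trace class perturbations \\ of the semigroup of shifts: \\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy
\noindent
{\small {\bf Abstract.}
Amosov, Baranov and Kapustin proved that every singular unitary operator
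without the eigenvalue $1$ is the unitary part of the cogenerator of
a trace class perturbation of the semigroup of shifts on $L^2(\R_+)$.
Their argument rests on Clark's model and on Parfenov's criterion for
Schatten class embeddings of the Paley--Wiener space. We prove the same
theorem, with its bounds for the rank and the norm of the perturbation,
from the spectral theorem and Beurling's theorem. The trace class estimate
is reduced to one identity for a pair of semigroups, and the model is
obtained from a single reflection.}

\bigskip

\section{Introduction}\label{intro}

Let $(\tau_t)_{t\ge 0}$ be the semigroup of shifts on $L^2(\R_+)$, that is,
$$
(\tau_t f)(x)=f(x-t), \qquad f\in L^2(\R_+),
$$
where $f$ is continued by zero to the negative semiaxis. Amosov, Baranov and
Kapustin \cite{ABK} determined, up to unitary equivalence, all strongly
continuous isometric semigroups $(\tilde\tau_t)_{t\ge0}$ such that
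$\tilde\tau_t-\tau_t$ lies in the trace class $\gS_1$ for every $t$. The main
part of their work is the construction of a perturbation with a prescribed
singular unitary component. The purpose of this paper is to give a short
proof of this result.

The result is stated in the Hardy space $H^2$ of the unit circle $\T$. Let $S$
be the multiplication by $z$ in $H^2$, and put
$$
\phi_t(z)=\exp\bigg(t\,\frac{z+1}{z-1}\bigg), \qquad t\ge 0.
$$
The Fourier transform and a conformal change of variable turn $\tau_t$ into
$\phi_t(S)$. For an inner function $\theta$, write
$\Kth=H^2\ominus\theta H^2$. As in \cite{ABK}, the cogenerator $\tS$ of the
perturbed semigroup is required to have the following form:
\smallskip

(i)\; both $\Kth$ and $\theta H^2$ are invariant under $\tS$;

(ii)\; $\tS f=zf$ for $f\in\theta H^2$;

(iii)\; $\tS|_{\Kth}$ is unitary and does not have the eigenvalue $1$.
\smallskip

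The main theorem is \cite[Theorem 1.1]{ABK}. The bound in $d)$ is a by-product
of our proof.

\begin{Thm}\label{main}
Suppose that $V$ is a singular unitary operator of multiplicity $n\le\infty$
with $\ker(I-V)=\{0\}$. For every $\eps>0$ one can find an inner function
$\theta$ and an operator $\tS$ on $H^2$ satisfying {\rm (i)--(iii)} for which

$a)$ \, $\tS|_{\Kth}$ and $V$ are unitarily equivalent;

$b)$ \, $\rank(\tS-S)\le n$;

$c)$ \, $\|\tS-S\|_{\gS_1}\le\eps$;

$d)$ \, $\phi_t(\tS)-\phi_t(S)\in\gS_1$ for every $t>0$, and the trace norm of
this difference is at most $(1+t/2)\,\eps$.
\end{Thm}

Two further results \cite[Theorems 1.2 and 1.3]{ABK} follow when
Theorem~\ref{main} is combined with classical perturbation theory.

\begin{Thm}\label{semiaxis}
The cogenerators of strongly continuous isometric semigroups $(\tilde\tau_t)$
on $L^2(\R_+)$ with $\tilde\tau_t-\tau_t\in\gS_1$, $t\ge0$, are, up to unitary
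equivalence, exactly the operators $S\oplus V$, where $V$ is a singular
unitary operator and $\ker(I-V)=\{0\}$.
\end{Thm}

\begin{Thm}\label{schatten}
For every unitary operator $V$ with $\ker(I-V)=\{0\}$ there are $\theta$ and
$\tS$ satisfying {\rm (i)--(iii)} and $a)$ such that
$\phi_t(\tS)-\phi_t(S)$ belongs to the Schatten--von Neumann class $\gS_p$
for all $p>1$ and $t>0$.
\end{Thm}

The difficult point in Theorem~\ref{main} is $d)$. It does not follow from
$b)$ and $c)$, because $\phi_t$ is singular at the point $1$; see
\cite[\S6]{ABK} for a counterexample. In \cite{ABK}, a cyclic operator $V$ is
realized on $\Kth$ by Clark's theorem \cite{Clark}. The difference
$\phi_t(\tS)-\phi_t(S)$ is then transferred to an integral operator on the
line, which is compared with an embedding of a Paley--Wiener space, and
Parfenov's criterion \cite{Par} is applied to this embedding. Infinite
multiplicity requires in addition a product of inner functions, whose
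convergence is proved by means of reproducing kernels at the boundary
point~$1$. The subsequent paper \cite{ABK2} relies on the same trace class
estimate.

We keep the shape of the perturbation from \cite{ABK} and replace the
analysis. The key observation is that, for arbitrary cogenerators $S$ and
$\tS$ of isometric semigroups, property $d)$ follows from a factorization
\begin{equation}\label{factor}
\tS-S=D(I-\tS)^2, \qquad D\in\gS_1.
\end{equation}
Indeed, there is then an explicit formula for $\phi_t(\tS)-\phi_t(S)$ in which
every term contains $D$. To achieve \eqref{factor}, it is enough to take
cyclic vectors of the form $(I-V^*)^2u$. Integral operators, Paley--Wiener
spaces, Cauchy integrals and angular derivatives are not needed.

Several ingredients are borrowed. Proposition~\ref{cyclic} is Clark's theorem,
in the form used in \cite[\S3]{ABK}. We give it a short geometric proof in
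which the inner function arises as a scattering matrix, following the scheme of
Lax and Phillips \cite{LP}; for rank-one isometric perturbations of the shift
see also \cite{Sta, Nak}. Identity \eqref{duhamel} is the version of Duhamel's
formula familiar from the proof of the Trotter--Kato theorem
\cite[\S3.4]{Pazy}, and the use of a second resolvent is known from error
estimates in that theorem \cite{IK}. The placement of the cyclic summands of
$V$ in successive model spaces is taken from \cite[\S8]{ABK}.

The exposition proceeds as follows. In \S2 we fix the terminology. The model
for a cyclic operator is built in \S3, and the consequence of \eqref{factor} is
derived in \S4. In \S5 we prove Theorem~\ref{main} and, after that,
Theorems~\ref{semiaxis} and \ref{schatten}.

\bigskip

\section{Isometric semigroups and cogenerators}\label{prelim}

All Hilbert spaces are separable, $m$ is the normalized Lebesgue measure on
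$\T$, and $L^2=L^2(\T,m)$. A unitary operator is {\it singular} if its spectral
measure is carried by a set of $m$-measure zero. A vector is {\it cyclic} for a
unitary operator if it lies in no proper reducing subspace. An operator of
multiplicity $n$ is an orthogonal sum of $n$ operators having cyclic vectors.

Let $A$ be an isometry with $\ker(I-A)=\{0\}$. It is the restriction to an
invariant subspace of a unitary operator $\hat A$ without the eigenvalue $1$,
and $A_t=\phi_t(A)$ is the restriction of $\phi_t(\hat A)$. The operators $A_t$
commute with $A$ and form a strongly continuous isometric semigroup, whose
{\it cogenerator} is $A$. Every such semigroup has a cogenerator
\cite[Chapter III]{SF}.

We need two simple facts. First, $I-A$ has dense range, since $A^*x=x$ implies
$\|Ax-x\|^2=2\|x\|^2-2\operatorname{Re}(x,A^*x)=0$. Second, the function
$(1-z)\phi_t(z)$ has the bounded $t$-derivative $-(1+z)\phi_t(z)$. By the
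spectral theorem and dominated convergence,
\begin{equation}\label{deriv}
\frac{d}{dt}\,(I-A)A_t=-(I+A)A_t
\end{equation}
in the strong operator topology.

\bigskip

\section{The model for a cyclic operator}\label{model}

In this section we couple $V$ to the bilateral shift by a reflection and show
that the result is again a bilateral shift. This is the only step in the proof
of Theorem~\ref{main} that uses the singularity of $V$.

\begin{Prop}\label{cyclic}
Let $g$ be a cyclic vector of a singular unitary operator $V$ on a space $H$.
Then there are an inner function $\theta$ and a unitary operator
$\Om:H\to\Kth$ such that
\begin{equation}\label{clark}
\Om V-S\Om=(\cdot,g)(1-\theta).
\end{equation}
\end{Prop}

\beginpf
Let $M$ be the multiplication by $z$ in $L^2$. In the space $H\oplus L^2$
consider the operator $U=V\oplus M$ and the vectors $e_j=0\oplus z^j$,
$j\in\Z$. Put
$$
v=e_0-Vg, \qquad \kappa=2/\|v\|^2, \qquad R=I-\kappa(\cdot,v)v, \qquad T=RU.
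$$
The reflection $R$ satisfies $R=R^*=R^{-1}$, so $T$ is unitary. It acts by
\begin{gather}
Te_j=e_{j+1}\quad (j\ne-1), \qquad Te_{-1}=e_0-\kappa v, \label{Te}\\
Th=Vh+\kappa(h,g)v \quad (h\in H). \label{Th}
\end{gather}

The vector $v$ is cyclic for $T$. Indeed, a subspace which contains $v$ and
reduces $T$ also reduces $R$, and hence $U=RT$. Since $V$ is singular, the
projection onto $H$ is a spectral projection of $U$. So the subspace contains
both $Vg$ and $e_0$, and these vectors generate $H$ and $L^2$, respectively.

By \eqref{Te}, the sequences $(T^je_0)_{j\ge0}$ and $(T^{-j}e_{-1})_{j\ge0}$
are orthonormal. Thus the spectral measures of $e_0$ and $e_{-1}$ with respect
to $T$ are both equal to $m$. It follows that the spectral measure of the
cyclic vector $\kappa v=e_0-Te_{-1}$ is absolutely continuous. The spectral
theorem now gives a set $\sigma\subset\T$ and a unitary operator $F$ from
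$H\oplus L^2$ onto $L^2(\sigma,m)\subset L^2$ with $FT=MF$.

The spectral measure of a vector $x$ is $|Fx|^2m$, whence
$|Fe_0|=|Fe_{-1}|=1$ almost everywhere on $\T$. So we may take $\sigma=\T$ and,
multiplying $F$ by a unimodular function, arrange that $Fe_{-1}=\bar z$. Put
$\theta=Fe_0$. By \eqref{Te},
$$
Fe_j=z^j\quad (j<0), \qquad Fe_j=z^j\theta\quad (j\ge0), \qquad
\kappa Fv=\theta-1.
$$
The unimodular function $\theta$ is orthogonal to all $z^j$, $j<0$, and is
therefore inner. Moreover, $F$ maps the span of the vectors $e_j$ onto
$(L^2\ominus H^2)\oplus\theta H^2$, so it maps $H$ onto $\Kth$. Set
$\Om=F|_H$. Applying $F$ to \eqref{Th}, we get \eqref{clark}.
\qed

\bigskip

\section{An estimate for the trace class}\label{trace}

The next statement takes the place of \S\S4--7 of \cite{ABK}.

\begin{Prop}\label{estimate}
Let $A$ and $B$ be isometries on the same space, neither of which has the
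eigenvalue $1$, and let $A_t=\phi_t(A)$, $B_t=\phi_t(B)$. If
$B-A=D(I-B)^2$ with $D\in\gS_1$, then
\begin{equation}\label{formula}
B_t-A_t=(A_tD-DB_t)(I-B)-2\int_0^tA_{t-s}DB_s\,ds.
\end{equation}
In particular, $B_t-A_t\in\gS_1$ and
$\|B_t-A_t\|_{\gS_1}\le(4+2t)\|D\|_{\gS_1}$.
\end{Prop}

\beginpf
Write $E=B-A$ and $\Delta=B_t-A_t$. By \eqref{deriv}, the strong derivative of
$(I-A)A_{t-s}B_s(I-B)$ with respect to $s$ is
$$
A_{t-s}\big[(I+A)(I-B)-(I-A)(I+B)\big]B_s=-2A_{t-s}EB_s.
$$
Integration over $[0,t]$ gives
\begin{equation}\label{duhamel}
(I-A)\Delta(I-B)=-2\int_0^tA_{t-s}EB_s\,ds.
\end{equation}
Each semigroup commutes with its cogenerator, so
$A\Delta-\Delta B=A_tE-EB_t$, that is,
$$
\Delta(I-B)=A_tE-EB_t+(I-A)\Delta.
$$
Multiply this by $I-B$ on the right and use \eqref{duhamel}:
$$
\Delta(I-B)^2=(A_tE-EB_t)(I-B)-2\int_0^tA_{t-s}EB_s\,ds.
$$
Now substitute $E=D(I-B)^2$. The operator $(I-B)^2$ commutes with $B_s$ and has
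dense range, so it can be cancelled on the right. This proves \eqref{formula}.

The integrand in \eqref{formula} is continuous in the trace norm. For
$D=(\cdot,u)f$ this is clear, as it equals $(\cdot,B_s^*u)A_{t-s}f$, and the
general case follows by approximation. Hence the integral has trace norm at
most $t\|D\|_{\gS_1}$. The first term has trace norm at most
$4\|D\|_{\gS_1}$.
\qed

\bigskip

\section{Operators of arbitrary multiplicity}\label{general}

\noindent {\bf Proof of Theorem \ref{main}.} \
We may assume that $\eps<1$. Decompose the space $H$ of $V$ into $n$ reducing
subspaces $H_k$, $k=1,2,\dots$, with cyclic vectors $u_k$, scaled so that
$\sum_k\|u_k\|\le\eps/8$. The vector
$$
g_k=(I-V^*)^2u_k
$$
is also cyclic for $V|_{H_k}$, because $(I-V^*)^2$ commutes with $V$ and maps
$H_k$ onto a dense subset of $H_k$. Let $\theta_k$ and $\Om_k$ be given by
Proposition~\ref{cyclic} for $V|_{H_k}$ and $g_k$.

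Put $\Th_0=1$ and $\Th_k=\theta_1\cdots\theta_k$. The operators
$\Th_{k-1}\Om_k$ map $H_k$ isometrically onto the mutually orthogonal subspaces
$\Th_{k-1}H^2\ominus\Th_kH^2$. Together they define an isometry $J:H\to H^2$,
and the subspace
$$
N=H^2\ominus JH=\bigcap_k\Th_kH^2
$$
is invariant under $S$. By \eqref{clark},
$$
JV-SJ=D_0(I-V)^2, \qquad\text{where}\quad
D_0=\sum_k(\cdot,u_k)(\Th_{k-1}-\Th_k).
$$
Clearly, $\rank D_0\le n$ and $\|D_0\|_{\gS_1}\le2\sum_k\|u_k\|\le\eps/4$.

Define $\tS$ to be $JVJ^*$ on $JH$ and $S$ on $N$. This is an isometry without
the eigenvalue $1$, and $VJ^*=J^*\tS$. Therefore
$$
\tS-S=(JV-SJ)J^*=D_0J^*(I-\tS)^2.
$$
This gives $b)$ and $c)$, while $d)$ follows from Proposition~\ref{estimate}
with $D=D_0J^*$.

Finally, $N\ne\{0\}$. Otherwise $\tS$ would be unitary, and the inequality
$\|\tS-S\|<1$ would make $S$ invertible. By Beurling's theorem (every nonzero
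closed $S$-invariant subspace of $H^2$ is $\theta H^2$ for an inner function
$\theta$), we have $N=\theta H^2$ and $JH=\Kth$. Properties (i)--(iii) and $a)$
now hold by the definition of $\tS$.
\qed

\begin{Rem}
{\rm A vector $g$ lies in the range of $(I-V^*)^2$ exactly when its spectral
measure $\mu$ satisfies $\int_\T|1-\xi|^{-q}\,d\mu(\xi)<\infty$ with $q=4$.
Parfenov's criterion allows any $q>3$ \cite[Proposition 7.2]{ABK}. We do not
recover this refinement. It has no bearing on Theorem~\ref{main}, where the
cyclic vectors may be chosen freely.}
\end{Rem}

The two remaining proofs follow those in \cite{ABK}, with some shortcuts, and
use the same two classical theorems. The scattering argument is attributed in
\cite{ABK} to R.V.~Romanov.
\medskip

\noindent {\bf Proof of Theorem \ref{semiaxis}.} \
All the operators $S\oplus V$ in question occur by Theorem~\ref{main}, since
$S|_{\theta H^2}$ is unitarily equivalent to $S$. Conversely, let
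$\tilde\tau_t-\tau_t\in\gS_1$ for all $t$. As
$z=1-2\int_0^\infty e^{-t}\phi_t(z)\,dt$, the two cogenerators differ by
$2\int_0^\infty e^{-t}(\tau_t-\tilde\tau_t)\,dt$. By dominated convergence,
this operator sends weakly null sequences to norm null sequences, so it is
compact. Hence the cogenerator of $(\tilde\tau_t)$ has Fredholm index $-1$, and
its Wold--Kolmogorov decomposition is $S\oplus V$ with $V$ unitary and
$\ker(I-V)=\{0\}$.

We use the trace class theorem of scattering theory \cite[\S6.5]{Yaf}: if $U_0$
and $U$ are unitary, $U_0$ is absolutely continuous, $Z$ is bounded and
$UZ-ZU_0\in\gS_1$, then $U^kZU_0^{-k}$ converges strongly as $k\to+\infty$. Let
$Q\subset L^2(\R_+)$ be the absolutely continuous subspace of $V$. Take
$U_0=\tilde\tau_1|_Q=\phi_1(V)|_Q$, let $U$ be the shift by $1$ in $L^2(\R)$,
and let $Z$ be the inclusion of $Q$ in $L^2(\R)$. For $x\in Q$, the functions
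$U^kZU_0^{-k}x$ have norm $\|x\|$ and vanish on $(-\infty,k)$. They can
converge only if $x=0$. Thus $V$ is singular.
\qed
\medskip

\noindent {\bf Proof of Theorem \ref{schatten}.} \
We have $\phi_t(V)=e^{itL}$ with the selfadjoint operator
$L=i(I+V)(I-V)^{-1}$. Kuroda's theorem \cite[Theorem X.2.3]{Kato} states that,
for any unitarily invariant cross norm not equivalent to the trace norm, there
is a selfadjoint $C$ of arbitrarily small norm such that $L+C$ has pure point
spectrum. Apply it to the norm $\sum_{j\ge1}2^{-j}\|C\|_{\gS_{1+1/j}}$, which
is $o(r)$ on orthogonal projections of rank $r\to\infty$. Then $C\in\gS_p$ for
all $p>1$, and the operator $V'=(L+C-iI)(L+C+iI)^{-1}$ is singular. Moreover,
$$
\phi_t(V')-\phi_t(V)=i\int_0^te^{i(t-s)(L+C)}Ce^{isL}\,ds\in\gS_p,
\qquad p>1.
$$
It remains to apply Theorem~\ref{main} to $V'$ and to replace the summand
$JV'J^*$ of the resulting operator by $JVJ^*$.
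\qed

\end{document}
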